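\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
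\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Exact}{\mathrm{Exact}}
\newcommand{\Plex}{\mathrm{P}_{\mathrm{lex}}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pSt}{pSt}
\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
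\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title{Tame inclusions of exact $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to an extension-closed subcategory of an exact $\infty$-category two families of sheaves, its left and right defects, and call the inclusion tame if the Tor groups between them vanish in degrees at least two. We show that algebraic K-theory is localising for tame inclusions. This contains the localisation theorem of Harpaz and Marlowe for Keller sequences, and extends that of Winges from strongly filtering to filtering subcategories. Over a field we prove that the Tor condition cannot be weakened, and we construct a fibre-cofibre sequence of ordinary exact categories for which localisation fails.
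\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every retract-closed stable subcategory of a stable $\infty$-category gives rise to an exact sequence of algebraic K-theory spectra \cite{BGT13,HLS24}. For exact $\infty$-categories the situation is less clear. An extension-closed subcategory $\A\subseteq\C$ always has a cofibre $\C/\A$ in the $\infty$-category $\Exact$ of exact $\infty$-categories, and one would like to know when
\begin{equation}\label{eq:loc}
\K(\A)\to\K(\C)\to\K(\C/\A)
\end{equation}
is exact. The classical answers are due to Quillen \cite{Qui73}, for Serre subcategories of abelian categories, and to Schlichting \cite{Sch04}, for s-filtering subcategories. Two recent theorems go further, in different directions.

The first concerns the special inclusions of Keller \cite{Kel96}. One says that $\A$ is \emph{left-special} in $\C$ if for every projection $y\epi a$ with $a\in\A$ there is a map $a'\to y$ whose composite $a'\to a$ is a projection in $\A$, and \emph{right-special} if the dual holds. Harpaz and Marlowe \cite{HM26} study retract-closed inclusions which are special on both sides. They describe the quotient as a Dwyer--Kan localisation and prove that \eqref{eq:loc} is exact for the resulting \emph{Keller sequences} \cite[Theorem 4.14]{HM26}. For K-theory alone one side suffices: by work of Saunier and Winges \cite{SW25}, a one-sided special inclusion induces a fully faithful functor $\St(\A)\to\St(\C)$ on stable envelopes, and $\K$ does not distinguish an exact $\infty$-category from its envelope.

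The second concerns filtering inclusions, for which $\St(\A)\to\St(\C)$ need not be fully faithful. Winges \cite[Theorem 1.2]{Win25} proves a localisation theorem for idempotent complete \emph{strongly left filtering} subcategories, with the quotient formed among Waldhausen $\infty$-categories, and deduces the theorems of Quillen and Schlichting from it. The word ``strongly'' stands for a second axiom, which already excludes every torsion class in an abelian category that is not closed under subobjects. Neither of the two theorems contains the other, and neither indicates where localisation stops.

In this paper we give a self-dual condition which covers both. An exact sequence $\xi=[x\mono y\epi z]$ in $\C$ determines two functors on $\A$,
\[
a\mapsto\coker[\pi_0\Map(a,y)\to\pi_0\Map(a,z)]\quad\text{and}\quad a\mapsto\coker[\pi_0\Map(y,a)\to\pi_0\Map(x,a)].
\]
We sheafify them with respect to the exact structure of $\A$ and call the results $\lambda_\xi$ and $\rho_\xi$ the \emph{left} and \emph{right defect} of $\xi$. If $\A=\Proj(R)$ is the category of finitely generated projective modules over a ring, they are simply a right and a left $R$-module. We say that $\A\subseteq\C$ is \emph{tame} if
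\[
\Tor^\A_i(\rho_\xi,\lambda_\eta)=0\qquad\text{for all $i\geq2$ and all exact sequences $\xi,\eta$ in $\C$}.
\]
An inclusion is left-special exactly when its left defects vanish, and we show that the left defects of a left filtering inclusion have flat dimension at most one. Thus special and filtering inclusions, of either handedness, are tame. So is every inclusion of a category of weak dimension at most one, and there are tame inclusions of none of these kinds (Example \ref{ex:new}). Our main result is the following:

\begin{theorem*}[Theorem \ref{thm:main}]
Let $\A\subseteq\C$ be a tame inclusion of exact $\infty$-categories. Then the map
\[
\K(\A)\to\fib[\K(\C)\to\K(\C/\A)]
\]
is bijective on $\pi_n$ for $n\geq1$ and injective on $\pi_0$. The sequence \eqref{eq:loc} is exact if $\A$ is idempotent complete, or if $\C$ is weakly idempotent complete and $\A$ is closed under retracts in $\C$.
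\end{theorem*}

There is a version for homotopy K-theory (Corollary \ref{cor:KH}). There is also one for the Waldhausen cofibre $(\C/\A)_{\mathrm W}$, which shows that the second axiom in Winges' theorem can be dropped:

\begin{corollary*}[Corollary \ref{cor:wald}]
If $\A$ is idempotent complete and $\A\subseteq\C$ is tame, for instance left filtering, then $\K(\A)\to\K(\C)\to\K((\C/\A)_{\mathrm W})$ is exact.
\end{corollary*}

The stable case suggests that no such hypothesis should be needed, at least for sequences which are both fibre and cofibre sequences and whose second functor is a localisation. This is false:

\begin{theorem*}[Theorem \ref{thm:counter}]
There is a sequence $\A\to\C\to\B$ of ordinary exact categories which is a fibre and a cofibre sequence in $\Exact$, in which $\C\to\B$ has a fully faithful exact left adjoint, and for which $\K_1(\A)\to\K_1(\C)\to\K_1(\B)$ is not exact.
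\end{theorem*}

In fact, over a field, tameness is the best possible condition on the Serre subcategories generated by the defects:

\begin{theorem*}[Theorem \ref{thm:optimal}]
Let $\A$ be linear over a field, and let $\cL$ and $\R$ be Serre subcategories of the abelian categories of sheaves on $\A$ and on $\A^\op$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Tor_i^\A(G,V)=0$ for all $i\geq2$, $G\in\R$ and $V\in\cL$.
\item For every extension-closed inclusion $\A\subseteq\C$ with left defects in $\cL$ and right defects in $\R$, the map $\K(\A)\to\fib[\K(\C)\to\K(\C/\A)]$ is bijective on $\pi_n$ for $n\geq1$.
\end{enumerate}
\end{theorem*}

For example, an algebra $R$ over a field has weak global dimension at most one if and only if \eqref{eq:loc} is exact for every $\C$ containing $\A=\Proj(R)$ as an extension-closed subcategory. We do not know whether linearity can be removed from the last theorem. We also stress that an individual inclusion can satisfy localisation without being tame (Remark \ref{rem:enlarge}), and that we do not describe $\C\to\C/\A$ as a Dwyer--Kan localisation.

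The proof of the main theorem is a d\'evissage, carried out away from $\A$. The acyclic complexes over $\C$ always carry a bounded t-structure \cite{Nee21,Efi24,SW25}. We place a quotient of this category next to $\St(\A)$ in a common stable $\infty$-category and exchange the roles of the two subcategories, a manoeuvre familiar from the work of Land and Tamme \cite{LT19}. Tameness then yields the hypothesis of the d\'evissage theorem of Burklund and Levy \cite{BL23}. That theorem rests on Barwick's theorem of the heart \cite{Bar15} and Quillen's d\'evissage, so these are inputs of our argument, as is Winges' theorem for Corollary \ref{cor:wald}. Burklund and Levy also use a Tor-amplitude condition, for coconnective rings with regular coherent $\pi_0$, and give examples showing that their hypotheses are needed. Our counterexamples are of a similar kind, while our theorem asks for no regularity or coherence of $\A$.

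\subsection*{Organisation}
In \S\ref{sec:prelim} we fix notation and collect what we need about stable envelopes, K-theory and sheaves. Tame inclusions are defined in \S\ref{sec:defects}, and \S\ref{sec:examples} shows that filtering inclusions are tame. In \S\ref{sec:intermediate} we prove the key estimate, from which the main theorem is deduced in \S\ref{sec:proof}; Waldhausen quotients are treated in \S\ref{sec:wald}. The final \S\ref{sec:failure} contains the two negative results.

\subsection*{LLM declaration}
The mathematics and the text of this paper were produced by a large language model.

\section{Preliminaries}\label{sec:prelim}

Exact $\infty$-categories are small, and as in \cite{HM26} their admissible maps are called inclusions ($\mono$) and projections ($\epi$). Extension-closed subcategories are full and carry the induced exact structure. We write $\hom$ for mapping spectra and $(-)^\natural$ for idempotent completion. Gradings are homological: for a spectrum, $X\leq n$ means $\pi_iX=0$ for $i>n$, and we use the same notation for other t-structures.

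The stable envelope $\St$ is left adjoint to the inclusion of stable into exact $\infty$-categories, and $\C\subseteq\St(\C)$ is extension-closed \cite{Kle22}. Hence $\Ext^1_\C(z,x)=\pi_{-1}\hom_{\St(\C)}(z,x)$ classifies exact sequences. We use the following results of \cite[Theorems 1.2, 1.7 and 1.8]{SW25}.
\begin{itemize}
\item A left- or right-special inclusion induces a fully faithful functor on stable envelopes.
\item $\St(\C)$ has a bounded heart structure. Its connective part is the prestable envelope $\pSt(\C)$, and its heart $\St(\C)_{[0,0]}$ is the weak idempotent completion of $\C$.
\item The map $\K(\C)\to\K(\St(\C))$ of connective K-theory spectra is an equivalence.
\end{itemize}
The heart is closed under retracts in $\St(\C)$, and $\C\subseteq\pSt(\C)$ is left-special \cite[Lemma 2.1 and Example 3.5]{HM26}.

Let $\N\subseteq\D$ be a full stable subcategory of a stable $\infty$-category. By \cite[Theorem I.3.3]{NS18} and its dual, the Verdier quotient has mapping spectra
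\begin{equation}\label{eq:verdier}
\hom_{\D/\N}(X,Y)\simeq\cofib\Big[\colim_{n\in\N_{/Y}}\hom_\D(X,n)\to\hom_\D(X,Y)\Big]\simeq\colim_{X'\to X}\hom_\D(X',Y),
\end{equation}
where the last colimit is filtered and runs over the maps with cofibre in $\N$. Non-connective K-theory $\KK$ sends $\N\to\D\to\D/\N$ to an exact sequence \cite{BGT13}, and so does $\K$ if $\N$ is closed under retracts \cite[Theorem 6.1]{HLS24}. The map $\K(\D)\to\K(\D^\natural)=\tau_{\geq0}\KK(\D)$ is bijective on $\pi_n$ for $n\geq1$ and injective on $\pi_0$. By Thomason's theorem \cite{Tho97}, an object of $\D^\natural$ lies in $\D$ if and only if its class lies in $\K_0(\D)$.

For $\A\subseteq\C$ extension-closed, let $\gen\A\subseteq\St(\C)$ be the smallest full stable subcategory containing $\A$. The cofibre $\C/\A$ exists by \cite[Corollary 2.6]{HM26}, and $\St(\C/\A)\simeq\St(\C)/\gen\A$ because $\St$ is a left adjoint. The facts just listed therefore give:

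\begin{lemma}\label{lem:fibre}
The map $\K(\gen\A)\to\fib[\K(\C)\to\K(\C/\A)]$ is bijective on $\pi_n$ for $n\geq1$ and injective on $\pi_0$. It is an equivalence if and only if $\gen\A$ is closed under retracts in $\St(\C)$. \qed
\end{lemma}

Our main K-theoretic input is the following result.

\begin{theorem}[{\cite[Theorem 1.3 and its proof]{BL23}}]\label{thm:BL}
Let $F\colon\E\to\E'$ be an exact functor of small idempotent complete stable $\infty$-categories whose image generates $\E'$ as a thick subcategory. Suppose that $\E$ has a bounded t-structure and that $F$ is fully faithful on $\E^\heartsuit$. Then $\K(F)$ is an equivalence and $\KK_{-1}(\E)=\KK_{-1}(\E')=0$. Moreover, $F$ is t-exact for a bounded t-structure on $\E'$ whose heart is generated under extensions by $\E^\heartsuit$.
\end{theorem}

The vanishing of $\KK_{-1}$ is due to \cite{AGH19}. Recall also that a stable $\infty$-category with a bounded t-structure is automatically idempotent complete \cite[\S2]{AGH19}.

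Let $\Mod(\C)$ be the $\infty$-category of additive functors $\C^\op\to\Sp$, with its pointwise t-structure. For $c\in\C$ let $h_c\in\Mod(\C)$ be the connective presheaf with $\Omega^\infty h_c=\Map(-,c)$. These objects generate a stable subcategory $\St^\add(\C)$, and $\Mod(\C)=\Ind(\St^\add(\C))$. For an exact sequence $\xi=[x\mono y\epi z]$ put
\[
E_\xi=\coker[\pi_0\Map(-,y)\to\pi_0\Map(-,z)],\qquad E^\xi=\coker[\pi_0\Map(y,-)\to\pi_0\Map(x,-)].
\]
These are Auslander's defect functors \cite{ARS95}, and we view them as discrete objects of $\Mod(\C)$ and $\Mod(\C^\op)$. As $h_x$ is the connective cover of $\fib[h_y\to h_z]$, the presheaf $E_\xi$ is the total cofibre of $h_x\to h_y\to h_z$. The dual statement for $E^\xi$ gives an equivalence
\begin{equation}\label{eq:dual}
\hom(E_\xi,h_c)\simeq\Sigma^{-2}E^\xi(c),
\end{equation}
natural in $\xi$ and $c$. Let $\Ac(\C)\subseteq\St^\add(\C)$ be the stable subcategory generated by the $E_\xi$. Then $\St(\C)=\St^\add(\C)/\Ac(\C)$. The pointwise t-structure restricts to a bounded t-structure on $\Ac(\C)$, whose heart $\eff(\C)$ consists exactly of the $E_\xi$ \cite[Corollary 3.12]{SW25}.

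The next lemma is a variant of standard facts on quotient t-structures; compare \cite[\S2]{AGH19}.

\begin{lemma}\label{lem:t}
Let $\cS\subseteq\eff(\C)$ be a Serre subcategory, and let $\Ac_\cS\subseteq\Ac(\C)$ consist of the objects whose homotopy presheaves lie in $\cS$. Identify $\Ind(\St^\add(\C)/\Ac_\cS)$ with the right orthogonal of $\Ac_\cS$ in $\Mod(\C)$, and let $L$ be the localisation functor onto it.
\begin{enumerate}
\item This right orthogonal has a t-structure whose coconnective objects are the pointwise coconnective ones, and $L$ is t-exact.
\item If $\cS=\eff(\C)$ and $F$ is a discrete presheaf, then $LF=0$ if and only if every section of $F$ over an object $c$ vanishes on some projection $c'\epi c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibre of $X\to LX$ is the filtered colimit $\Gamma X$ of all $S\in\Ac_\cS$ over $X$. Suppose $X\leq0$. Every $S\to X$ factors through $\tau_{\leq0}S$, so $\Gamma X\leq0$. We claim that $\pi_0\Gamma X\to\pi_0X$ is injective. A section of the kernel over $c$ comes from some $s\in\pi_0S(c)$ with $S\leq0$. Write $\pi_0S=E_\xi$ and represent $s$ by a map $c\to z$. The subpresheaf $S'\subseteq\pi_0S$ generated by $s$ is the image of $E_{\xi'}\to E_\xi$, where $\xi'$ is the pullback of $\xi$ to $c$, so $S'\in\cS$. The composite $S'\to S\to X$ is zero on $\pi_0$, hence null as $X\leq0$. So $S\to X$ factors through $\cofib[S'\to S]\in\Ac_\cS$, where $s$ vanishes. This proves the claim, and with it that $LX\leq0$.

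Declare the connective objects to be the $LP$ with $P\geq0$. By adjunction they are orthogonal to the local objects which are $\leq-1$. For local $Y$, the sequence $L\tau_{\geq0}Y\to Y\to L\tau_{\leq-1}Y$ is the required decomposition. This proves (1).

If $LF=0$, then every section of $F=\Gamma F$ comes from some $E_\xi$, and so vanishes on a projection. Conversely, a section which vanishes on a projection lies in the image of a map $E_\xi\to F$. If all sections do, then $\pi_0\Gamma F\to F$ is surjective, hence bijective. Since $\Ind(\Ac(\C))$ is closed under truncations, it then contains $F$, so $LF=0$.
\end{proof}

For an exact $\infty$-category $\A$, the case $\cS=\eff(\A)$ gives the $\infty$-category $\Sh(\A)=\Ind(\St(\A))$ of exact functors $\A^\op\to\Sp$. We call its objects \emph{sheaves} and write $L_\A\colon\Mod(\A)\to\Sh(\A)$ for the t-exact sheafification functor. The mapping spectrum functor of $\St(\A)$ extends uniquely to a functor
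\[
-\otimes_\A-\colon\Sh(\A^\op)\times\Sh(\A)\to\Sp
\]
preserving colimits in each variable. It satisfies $G\otimes_\A n\simeq G(n)$ for $n\in\St(\A)$, and it is symmetric under replacing $\A$ with $\A^\op$. For $G$ and $V$ in the hearts we set $\Tor_i^\A(G,V)=\pi_i(G\otimes_\A V)$. If $\A=\Proj(R)$ for a ring $R$, then $\Sh(\A)$ is the derived $\infty$-category of $R$ and these are the usual Tor groups.

\section{Tame inclusions}\label{sec:tame}

In this section and the next, $\A\subseteq\C$ is an extension-closed subcategory of an exact $\infty$-category.

\subsection{Defects}\label{sec:defects}

Consider the functor
\[
\lambda\colon\Mod(\C)\to\Sh(\A),\qquad X\mapsto L_\A(X|_\A),
\]
which is t-exact and preserves colimits.

\begin{definition}
The \emph{left defect} and \emph{right defect} of an exact sequence $\xi$ in $\C$ are
\[
\lambda_\xi=\lambda(E_\xi)\in\Sh(\A)^\heartsuit\quad\text{and}\quad\rho_\xi=L_{\A^\op}(E^\xi|_\A)\in\Sh(\A^\op)^\heartsuit.
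\]
The inclusion $\A\subseteq\C$ is \emph{tame} if $\rho_\xi\otimes_\A\lambda_\eta\leq1$ for all exact sequences $\xi$ and $\eta$ in $\C$.
\end{definition}

Passing to opposites exchanges left and right defects, and so preserves tameness.

\begin{lemma}\label{lem:defects}
\begin{enumerate}
\item If the first term of $\xi$ lies in $\A$, then $\lambda_\xi=0$.
\item The inclusion $\A\subseteq\C$ is left-special if and only if all left defects vanish. In particular, left-special and right-special inclusions are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=[x\mono y\epi z]$. By Lemma \ref{lem:t}, $\lambda_\xi=0$ means that every map $a\to z$ with $a\in\A$ lifts to $y$ after precomposition with a projection $a'\epi a$ in $\A$. If $x\in\A$, we can take $a'=a\times_zy$, which lies in $\A$ as an extension of $a$ by $x$. If $\A$ is left-special, we apply the definition to $a\times_zy\epi a$. For the converse, take $z\in\A$ and the identity of $z$.
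\end{proof}

\subsection{Filtering inclusions and weak dimension}\label{sec:examples}

Following \cite[Definition 1.1]{Win25}, we call $\A$ \emph{left filtering} in $\C$ if for all $a\in\A$, $x\in\C$ and $k\geq0$, every class in $\pi_k\Map(a,x)$ is killed by a projection $x\epi x'$ with fibre in $\A$. \emph{Right filtering} is the dual notion.

\begin{proposition}\label{prop:filtering}
If $\A\subseteq\C$ is left filtering, then $G\otimes_\A\lambda_\xi\leq1$ for every exact sequence $\xi$ in $\C$ and every $G\leq0$ in $\Sh(\A^\op)$. In particular, left and right filtering inclusions are tame.
\end{proposition}

\begin{proof}
Call $n\in\Mod(\A)$ a \emph{cell object} if it is a finite iterated extension of objects $\Sigma^kh_a$ with $a\in\A$ and $k\geq0$. Projections with fibre in $\A$ are closed under composition. By induction on the number of cells, every map $n\to h_x|_\A$ from a cell object is therefore killed by such a projection $x\epi x'$. Since $n$ is connective, the map then factors through $h_b$, where $b\in\A$ is the fibre of $x\epi x'$.

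Put $T(x)=G\otimes_\A\lambda(h_x)$. The connective presheaf $h_x|_\A$ is a filtered colimit of cell objects. Hence every class in $\pi_kT(x)$ comes from $\pi_kG(b)$ for some exact sequence $b\mono x\epi x'$ with $b\in\A$. It follows that $T(x)\leq0$, and that each class in $\pi_0T(x)$ vanishes in $\pi_0T(x')$ for some such $x'$.

For $\xi=[x\mono y\epi z]$, the spectrum $G\otimes_\A\lambda_\xi$ is the total cofibre of $T(x)\to T(y)\to T(z)$. So it is $\leq2$, and its $\pi_2$ embeds in $\pi_0T(x)$, naturally in $\xi$. Given a class in this $\pi_2$, choose $b\mono x\epi x'$ as above which kills it, and let $\xi'=[x'\mono y'\epi z]$ be the pushout of $\xi$. Then the class vanishes in $\pi_2(G\otimes_\A\lambda_{\xi'})$. On the other hand, for $\theta=[b\mono y\epi y']$ there is an exact sequence $E_\theta\to E_\xi\to E_{\xi'}\to0$, and $\lambda_\theta=0$ by Lemma \ref{lem:defects}. So $\lambda_\xi\to\lambda_{\xi'}$ is an isomorphism, and the class is zero.
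\end{proof}

\begin{example}\label{ex:weak}
Say that $\A$ has \emph{weak dimension at most one} if $\Tor^\A_i$ vanishes identically for $i\geq2$. Every extension-closed inclusion of such an $\A$ is tame. This applies to $\Proj(R)$ for any ring of weak global dimension at most one, coherent or not.

It also applies to any ordinary exact category in which every map factors as a projection followed by a monomorphism, such as an abelian or quasi-abelian category. Indeed, a sheaf in the heart is a filtered colimit of sheafified cokernels of maps $h_a\to h_{a'}$. Factoring $a\to a'$ as a projection $a\epi a''$ followed by a monomorphism $a''\to a'$ identifies such a cokernel with $\cofib[a''\to a']\in\St(\A)$, and $\cofib[G(a'')\to G(a')]\leq1$ for $G\leq0$.
\end{example}

\section{Algebraic K-theory of tame inclusions}\label{sec:K}

The aim of this section is to prove:

\begin{theorem}\label{thm:main}
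Let $\A\subseteq\C$ be a tame inclusion.
\begin{enumerate}
\item The map $\K(\A)\to\K(\gen\A)$ is an equivalence. Hence $\K(\A)\to\fib[\K(\C)\to\K(\C/\A)]$ is bijective on $\pi_n$ for $n\geq1$ and injective on $\pi_0$.
\item The sequence $\K(\A)\to\K(\C)\to\K(\C/\A)$ is exact if and only if every retract in $\St(\C)$ of an object of $\A$ lies in $\gen\A$. This is the case if $\A$ is idempotent complete, or if $\C$ is weakly idempotent complete and $\A$ is closed under retracts in $\C$.
\end{enumerate}
\end{theorem}

\subsection{An intermediate quotient}\label{sec:intermediate}

We pass from $\St^\add(\C)$ to $\St(\C)$ in two steps, first killing only the sequences without left defect. Let $\cS\subseteq\eff(\C)$ be the kernel of $\lambda$, which is a Serre subcategory, and put
\[
\D=\St^\add(\C)/\Ac_\cS,\qquad\E=\Ac(\C)/\Ac_\cS\subseteq\D,
\]
so that $\D/\E=\St(\C)$. In terms of the correspondence between Serre subcategories of $\eff(\C)$ and exact substructures \cite{Eno21}, which we will not need, $\cS$ describes the largest substructure in which $\A$ is left-special. Let $L$ be the localisation functor of Lemma \ref{lem:t}. Since $L$ is t-exact, $\E$ has a bounded t-structure whose heart consists of the objects $LE_\xi$.

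By Lemma \ref{lem:defects}, $\cS$ contains $E_\xi$ for each exact sequence $\xi$ in $\A$. So $a\mapsto Lh_a$ is an exact functor $\A\to\D$, and it extends to $f\colon\St(\A)\to\D$.

\begin{lemma}\label{lem:ff}
The right adjoint of $\Ind(f)$ sends $LX$ to $\lambda(X)$, and $f$ is fully faithful.
\end{lemma}

\begin{proof}
The right adjoint is restriction to $\A$. In particular $(LX)|_\A$ is already a sheaf, and so equals $\lambda(LX)$. The functor $\lambda$ vanishes on $\Ac_\cS$ and preserves colimits, so it inverts $X\to LX$. This gives the first claim. For $X=h_a$ it says that the unit $L_\A h_a\to(Lh_a)|_\A$ is an equivalence, which gives the second.
\end{proof}

We now regard $\St(\A)$ as a full subcategory of $\D$. The following is the one place where tameness is used.

\begin{proposition}\label{prop:key}
If $\A\subseteq\C$ is tame, then $\E\to\D/\St(\A)$ is fully faithful on $\E^\heartsuit$.
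\end{proposition}

\begin{proof}
Let $E,E'\in\eff(\C)$, and let $G\in\Sh(\A^\op)$ be the exact functor $a\mapsto\hom_\D(LE,Lh_a)$. By the first formula in \eqref{eq:verdier} and Lemma \ref{lem:ff} there is a fibre sequence
\[
G\otimes_\A\lambda(E')\to\hom_\D(LE,LE')\to\hom_{\D/\St(\A)}(LE,LE').
\]
It therefore suffices to show that $G\otimes_\A\lambda(E')\leq-2$.

By the second formula in \eqref{eq:verdier} we have $G(a)\simeq\colim_{X\to E}\hom(X,h_a)$, a filtered colimit over the maps $X\to E$ in $\St^\add(\C)$ with cofibre in $\Ac_\cS$. Each such $X$ lies in $\Ac(\C)$. By \eqref{eq:dual}, if $\pi_iX=E_\xi$ then
\[
\pi_{-2-i}\hom(X,h_a)\cong\pi_{-2}\hom(\pi_iX,h_a)\cong E^\xi(a).
\]
So every pointwise homotopy group of $G$ is a filtered colimit of functors of the form $E^\xi|_\A$.

We claim that $G\leq-3$. For $i<0$ we have $\pi_iX\in\cS$, so $\tau_{\geq0}X\to E$ also belongs to the indexing category. Hence $G\leq-2$, and every class in $\pi_{-2}G(a)$ comes from some $X\geq0$. Write $\pi_0X=E_\xi$ with $\xi=[x\mono y\epi z]$, and represent the class by a map $u\colon x\to a$. Let $\eta=[a\mono y'\epi z]$ be the pushout of $\xi$ along $u$. By naturality of \eqref{eq:dual}, our class is the image of $[\id_a]\in E^\eta(a)=\pi_{-2}\hom(E_\eta,h_a)$ under the composite $X\to E_\xi\to E_\eta$. It thus vanishes on $X'=\fib[X\to E_\eta]$. But $E_\eta\in\cS$ by Lemma \ref{lem:defects}, so $X'\to E$ belongs to the indexing category. This proves the claim.

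As $G$ is a sheaf, it is the colimit over $n$ of the sheafifications of its pointwise truncations $\tau_{\geq-n}G$. Each of these is a finite iterated extension of sheaves $\Sigma^{-k}G_k$, where $k\geq3$ and $G_k$ is a filtered colimit of right defects. Since $\lambda(E')$ is a left defect, tameness gives $G_k\otimes_\A\lambda(E')\leq1$. We conclude that $G\otimes_\A\lambda(E')\leq-2$.
\end{proof}

\subsection{Localisation for K-theory}\label{sec:proof}

Let $\E'$ be the thick subcategory of $(\D/\St(\A))^\natural$ generated by the image of $\E$, and consider the square of Verdier quotients
\begin{equation}\label{eq:square}
\begin{tikzcd}
\D\ar[r]\ar[d]&\D/\E=\St(\C)\ar[d]\\
\D/\St(\A)\ar[r]&\St(\C)/\gen\A.
\end{tikzcd}
\end{equation}

\begin{proposition}\label{prop:nonconnective}
If $\A\subseteq\C$ is tame, then $\KK_n(\St(\A))\to\KK_n(\gen\A)$ is bijective for $n\geq0$ and injective for $n=-1$.
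\end{proposition}

\begin{proof}
Apply $\KK$ to \eqref{eq:square}, and compute the total fibre by rows and by columns:
\begin{equation}\label{eq:swap}
\fib[\KK(\E)\to\KK(\E')]\simeq\fib[\KK(\St(\A))\to\KK(\gen\A)].
\end{equation}
By Proposition \ref{prop:key}, Theorem \ref{thm:BL} applies to $\E\to\E'$. So the left-hand side has no homotopy in degrees $\geq-1$.
\end{proof}

To handle retracts we use an argument from the proof of \cite[Corollary 3.19]{HM26}.

\begin{lemma}\label{lem:K0}
Every class in $\K_0(\St(\A)^\natural)$ has the form $[P]-[a]$, where $a\in\A$ and $P$ is a retract of an object of $\A$.
\end{lemma}

\begin{proof}
The classes of this form make up a subgroup, which contains $\K_0(\St(\A))$. Let $X\in\St(\A)^\natural$. After a shift, $Z=X\oplus Y$ lies in $\St(\A)_{[0,n]}$ for some $Y$ and some $n\geq0$, and we induct on $n$. If $n=0$, then $Z$ and hence $X$ is a retract of an object of $\A$. If $n>0$, choose a cofibre sequence $w\to Z\to Z'$ with $w\in\St(\A)_{[0,0]}$ and $Z'\in\St(\A)_{[1,n]}$. Factoring $w\to Z$ through the diagonal $w\to w\oplus w$ shows that $\cofib[w\to X]\oplus\cofib[w\to Y]$ is an extension of $\Sigma w$ by $Z'$, and so lies in $\St(\A)_{[1,n]}$. By induction the class of $\cofib[w\to X]$ is in the subgroup, and then so is $[X]$.
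\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:nonconnective}, the map $\K(\A)\simeq\K(\St(\A))\to\K(\gen\A)$ is bijective on $\pi_n$ for $n\geq1$ and injective on $\pi_0$. It is surjective on $\pi_0$ because $\A$ generates $\gen\A$ under shifts and extensions. With Lemma \ref{lem:fibre} this gives (1), and shows that the sequence in (2) is exact if and only if $\gen\A$ is closed under retracts in $\St(\C)$.

Suppose that $\gen\A$ contains all retracts in $\St(\C)$ of objects of $\A$, and let $X\in\St(\C)$ be a retract of an object of $\gen\A$. By Proposition \ref{prop:nonconnective} and Lemma \ref{lem:K0}, we have $[X]=[P]-[a]$ in $\K_0(\gen\A^\natural)$, where $a\in\A$ and $P\in\gen\A^\natural$ is a retract of an object of $\A$. The class of $P$ in $\K_0(\St(\C)^\natural)$ thus lies in $\K_0(\St(\C))$. By Thomason's theorem $P\in\St(\C)$, and hence $P\in\gen\A$. Then $[X]\in\K_0(\gen\A)$, and the same theorem gives $X\in\gen\A$. Finally, under either of the last two hypotheses $\A$ is itself closed under retracts in $\St(\C)$.
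\end{proof}

\begin{remark}
The condition in (2) also holds for the kernel of a Keller projection $p$, with no completeness assumption. A retract $P\in\St(\C)$ of an object of $\A$ lies in the heart, so $P\simeq\cofib[c\to c']$ for a map in $\C$, which $p$ must invert. By \cite[Definition 3.24]{HM26} this map factors as $c\mono c\oplus a\epi c'$, with $a$ and the fibre of the projection in $\A$. So $P\in\gen\A$, and Theorem \ref{thm:main} contains the localisation statement of \cite[Theorem 4.14]{HM26}.
\end{remark}

\begin{remark}\label{rem:enlarge}
The conclusion of (1) depends only on $\A\subseteq\gen\A$. It therefore holds for $\A\subseteq\C$ as soon as $\A$ is tame in some extension-closed $\C'\subseteq\C$ for which $\St(\C')\to\St(\C)$ is fully faithful. The case $\C'=\A$ covers all inclusions inducing a fully faithful functor on stable envelopes. These need not be tame: for $\Proj(R)\subseteq\Perf(R)$, every finitely presented module is a defect.
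\end{remark}

\begin{corollary}\label{cor:KH}
If $\A\subseteq\C$ is tame, then homotopy K-theory sends $\St(\A)\to\St(\C)\to\St(\C/\A)$ to an exact sequence of spectra.
\end{corollary}

\begin{proof}
Since $\KH$ is a localising invariant, \eqref{eq:swap} holds for $\KH$ in place of $\KK$. Efimov \cite{Efi26} proves that $\KH$ of a stable $\infty$-category with a bounded t-structure agrees with $\KH$ of its heart, and that $\KH$ inverts exact fully faithful functors of abelian categories whose image generates under extensions. By the last part of Theorem \ref{thm:BL} we get $\KH(\E)\simeq\KH(\E')$, and so $\KH(\St(\A))\simeq\KH(\gen\A)$.
\end{proof}

\subsection{Waldhausen quotients}\label{sec:wald}

Write $(\C/\A)_{\mathrm W}$ for the cofibre of $\A\to\C$ in Waldhausen $\infty$-categories. A left filtering inclusion is \emph{strongly left filtering} if, for every inclusion $i\colon x\mono y$ and every projection $q\colon y\epi\bar y$ with fibre in $\A$, there are a projection $p\colon x\epi x'$ with fibre in $\A$, an inclusion $i'\colon x'\mono y'$ and a map $g\colon\bar y\to y'$ such that $gq$ is a projection with fibre in $\A$ and $gqi\simeq i'p$. Winges \cite[Theorem 1.2]{Win25} proves the following statement for strongly left filtering inclusions.

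\begin{corollary}\label{cor:wald}
If $\A$ is idempotent complete and $\A\subseteq\C$ is tame, then
\[
\K(\A)\to\K(\C)\to\K((\C/\A)_{\mathrm W})
\]
is an exact sequence of spectra.
\end{corollary}

\begin{proof}
Let $\U\subseteq\pSt(\C)$ be the extension closure of the objects $\Sigma^ka$ with $a\in\A$ and $k\geq0$, and let $\T\subseteq\pSt(\C)$ be the extension closure of $\C$ and $\U$. We will apply Winges' theorem to $\U\subseteq\T$ and identify the three terms.

Both $\U$ and $\T$ contain the cofibre of any map from an object of $\U$ to one of their objects. Hence $\U\subseteq\T$ is left filtering, since we can cone off any map $\Sigma^ku\to x$. It is strongly so, since we can take $p$ and $g$ to be identities. Next, Proposition \ref{prop:nonconnective}, Lemma \ref{lem:K0} and Thomason's theorem show that $\gen\A=\bigcup_n\Sigma^{-n}\U$ is idempotent complete. If $X$ is a retract of $u\in\U$ with idempotent $e$, then $X\oplus\Sigma X=\cofib[1-e]$ lies in $\U$, and so does $\Sigma^nX$ for large $n$. Descending induction on $n$ gives $X\in\U$. So $\U$ is idempotent complete, and $\K(\U)\to\K(\T)\to\K((\T/\U)_{\mathrm W})$ is exact.

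As $\U$ is prestable, $\St(\U)=\gen\A$, and $\K(\A)\simeq\K(\U)$ by Theorem \ref{thm:main}. The inclusion $\C\subseteq\T$ is left-special because $\C\subseteq\pSt(\C)$ is, and $\T$ is generated from $\C$ by extensions and suspensions. So $\pSt(\C)\simeq\pSt(\T)$, and $\K(\C)\simeq\K(\T)$.

It remains to see that $(\C/\A)_{\mathrm W}\simeq(\T/\U)_{\mathrm W}$. Recall from \cite[\S2]{Win25} and \cite[\S2]{HM26} that a Waldhausen $\infty$-category $\W$ embeds fully faithfully in its left exact presheaves $\Plex(\W)$, universally among Waldhausen functors to pointed presentable $\infty$-categories. Moreover $\Plex(\C)=\Ind(\pSt(\C))\simeq\Plex(\T)$. Thus a Waldhausen functor $\C\to\W$ which kills $\A$ extends uniquely to a Waldhausen functor $F\colon\T\to\Plex(\W)$, and $F$ is the restriction of a functor on $\pSt(\C)$ preserving finite colimits. It follows that $F$ kills $\U$. We have to check that $F$ lands in $\W$ and sends inclusions to cofibrations.

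Every inclusion in $\T$ is a composite of inclusions $X\mono Y$ whose cofibre lies either in $\Sigma\U$ or in $\C$. In the first case $Y$ is the cofibre of a map $u\to X$ with $u\in\U$, so $F(X)\simeq F(Y)$. In the second case $X\mono Y$ is a cobase change of an inclusion in $\C$, since $\C\subseteq\pSt(\C)$ is left-special. In both cases, if $F(X)\in\W$ then $F(X)\to F(Y)$ is a cofibration in $\W$. Starting from $X=0$ gives both assertions.
\end{proof}

\section{Failure of localisation}\label{sec:failure}

Fix a field $k$. Both constructions in this section produce an element of $\K_1(\gen\A)$ which does not come from $\K_1(\A)$, and both detect it by the same trace.

\subsection{A trace on square-zero extensions}

Let $\cP$ be a small dg category over $k$, let $M$ be a $\cP$-bimodule, and let $\cP\oplus M$ be the trivial square-zero extension. The K-theory of a dg category means that of its perfect modules. A class $m\in H_0M(n,n)$ determines an automorphism $1+m$ of $n$ in $\cP\oplus M$, and also a class $\tr(m)\in\HH_0(\cP;M)$ in Hochschild homology over $k$.

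\begin{lemma}\label{lem:trace}
If $\tr(m)\neq0$, then $[1+m]\in\K_1(\cP\oplus M)$ is not in the image of $\K_1(\cP)$.
\end{lemma}

\begin{proof}
The projection $\delta\colon\cP\oplus M\to M$ is a derivation. Contraction with it,
\[
p_0\otimes p_1\otimes\dots\otimes p_r\mapsto\pm\,p_0\delta(p_1)\otimes\bar p_2\otimes\dots\otimes\bar p_r,
\]
where the bar denotes the image in $\cP$, defines a map $\HH_1(\cP\oplus M)\to\HH_0(\cP;M)$. Its composite with the Dennis trace vanishes on the image of $\K_1(\cP)$. A cycle representing $m$ defines a dg functor $k[t]/t^2\to\cP\oplus M$, and the Dennis trace of the unit $1+t$ is $(1-t)\otimes(1+t)$ up to sign \cite[\S8.4]{Lod98}. By naturality the composite sends $[1+m]$ to $\pm\tr(m)$.
\end{proof}

Suppose that $M(n,n')=\Sigma^{-d}G(n')\otimes_kV(n)$ for a left module $G$ and a right module $V$. Then the Hochschild complex is a shift of the bar complex of $G$ and $V$, so
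\begin{equation}\label{eq:HH}
\HH_0(\cP;M)\cong\pi_d(G\otimes_\cP V).
\end{equation}
For $g\in\pi_dG(n)$ and $v\colon n\to V$, the class $\tr(g\otimes v)$ corresponds, up to sign, to the image of $g$ under $G\otimes_\cP v$.

\subsection{Optimality of the Tor condition}

We call an exact $\infty$-category $\A$ \emph{$k$-linear} if $\St(\A)$ is modelled by a dg category $\cP$ over $k$. This includes all ordinary $k$-linear exact categories. Then $\Sh(\A)$ and $\Sh(\A^\op)$ are the derived $\infty$-categories of right and left $\cP$-modules, and $\otimes_\A$ is the derived tensor product over $\cP$.

\begin{theorem}\label{thm:optimal}
Let $\A$ be $k$-linear, and let $\cL\subseteq\Sh(\A)^\heartsuit$ and $\R\subseteq\Sh(\A^\op)^\heartsuit$ be Serre subcategories. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Tor_i^\A(G,V)=0$ for all $i\geq2$, $G\in\R$ and $V\in\cL$.
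\item For every extension-closed inclusion $\A\subseteq\C$ with left defects in $\cL$ and right defects in $\R$, the map $\K(\A)\to\fib[\K(\C)\to\K(\C/\A)]$ is bijective on $\pi_n$ for $n\geq1$.
\item For every such inclusion this map is surjective on $\pi_1$.
\end{enumerate}
\end{theorem}

The proof uses an inclusion with prescribed defects.

\begin{construction}\label{con}
Given $V\in\Sh(\A)^\heartsuit$, $G\in\Sh(\A^\op)^\heartsuit$ and $d\geq2$, put $M(n,n')=\Sigma^{-d}G(n')\otimes_kV(n)$. Let $\M$ be the dg category obtained from $\cP\oplus M$ by adding one object $b$, with
\[
\M(n,b)=V(n),\qquad\M(b,n')=\Sigma^{-d}G(n'),\qquad\M(b,b)=k.
\]
Here $\cP$ acts on $V$ and $G$ by the module structures and $M$ acts by zero. A composite $n\to b\to n'$ is the tautological element of $M(n,n')$, and every composite $b\to n\to b$ is zero.

For $a,a'\in\A$ we have $M(a,a')\leq-2$. So $\A\to\Perf(\M)$ is fully faithful and bijective on $\Ext^1$, and it identifies $\A$ with an extension-closed subcategory. Let $\C\subseteq\Perf(\M)$ be the extension closure of $\A$ and the objects $b_s=\Sigma^{-s}b$ for $1\leq s\leq d-1$. If $\A$ is an ordinary category and $d=2$, then $\C$ is an ordinary category too.
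\end{construction}

\begin{lemma}\label{lem:con-defects}
The left defects of this inclusion $\A\subseteq\C$ lie in the Serre subcategory generated by $V$, and its right defects lie in the one generated by $G$.
\end{lemma}

\begin{proof}
For $x\in\C$ let $H(x)\in\Sh(\A)^\heartsuit$ be the sheafification of $\Ext^1_\C(-,x)|_\A$. This is $\pi_{-1}$ of the sheaf $\hom_{\Perf(\M)}(-,x)|_\A$. If $\xi$ has first term $x$, then $E_\xi\subseteq\Ext^1_\C(-,x)$, so $\lambda_\xi\subseteq H(x)$. The functor $H$ is half exact. It vanishes on $\A$, since representable sheaves are connective and $M(-,a)\leq-2$. Finally, $H(b_s)=\pi_{-1}\Sigma^{-s}V$ is $V$ or $0$. This proves the first claim. The second is dual, using $\hom_{\Perf(\M)}(b_s,-)|_\A=\Sigma^{s-d}G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Theorem \ref{thm:main} gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is clear. Suppose that $\Tor_d^\A(G,V)\neq0$ for some $d\geq2$, $G\in\R$ and $V\in\cL$, and form $\A\subseteq\C$ as in Construction \ref{con}. By Lemmas \ref{lem:fibre} and \ref{lem:con-defects} it suffices to show that $\K_1(\A)\to\K_1(\gen\A)$ is not surjective.

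Since $V$ is a filtered colimit of objects of $\St(\A)$, a non-zero class in $\pi_d(G\otimes_\A V)$ comes from some $g\in\pi_dG(n)$ along some $v\colon n\to V$ with $n\in\St(\A)$. View these as maps $g\colon b\to n$ and $v\colon n\to b$ in $\M$. Then $vg=0$, while $m=gv\in H_0M(n,n)$ has $\tr(m)\neq0$ by \eqref{eq:HH}. We will lift $1+m$ to $\gen\A$.

Let $i\colon\St(\A)\to\St(\C)$ and $\Phi\colon\St(\C)\to\Perf(\M)$ be the induced functors. Since $\C$ is extension-closed in both the source and the target of $\Phi$, this functor is bijective on $\pi_j\hom(x,y)$ for $x,y\in\C$ and $j\geq-1$. The sequences $b_{s+1}\mono0\epi b_s$ are exact in $\C$, so in $\St(\C)$ we have an object $\beta=\Sigma b_1\simeq\Sigma^{d-1}b_{d-1}$ with $\Phi(\beta)\simeq b$. The two maps of sheaves
\[
\hom_{\St(\C)}(i(-),\beta)\to V\qquad\text{and}\qquad\hom_{\St(\C)}(\beta,i(-))\to\Sigma^{-d}G
\]
are therefore bijective on $\pi_j$ at each object of $\A$, the first for $j\geq0$ and the second for $j\geq-d$. By Lemma \ref{lem:t} they become equivalences after applying the sheaf truncations $\tau_{\geq0}$ and $\tau_{\geq-d}$ respectively. These truncations do not change the targets, so both maps have sections. Evaluating at $n$ gives lifts $\tilde v\colon i(n)\to\beta$ and $\tilde g\colon\beta\to i(n)$ of $v$ and $g$.

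As $\Phi$ is injective on $\pi_0\hom(\beta,\beta)$, we have $\tilde v\tilde g=0$. So $\tilde g\tilde v$ has square zero, and $1+\tilde g\tilde v$ is an automorphism of $i(n)\in\gen\A$. The functor $\Phi$ sends $\gen\A$ to $\Perf(\cP\oplus M)$ and this automorphism to $1+m$. By Lemma \ref{lem:trace} its class does not come from $\K_1(\A)$.
\end{proof}

The same construction yields tame inclusions outside the classes considered before.

\begin{example}\label{ex:new}
Let $R$ be any commutative domain over $k$ with proper ideals $I$ and $J$ such that $I+J=R$. Apply Construction \ref{con} to $\A=\Proj(R)$, $V=R/I$, $G=R/J$ and $d=2$. By Lemma \ref{lem:con-defects} each left defect is killed by a power of $I$ and each right defect by a power of $J$. So all Tor groups between them vanish, and the inclusion is tame. The composite $R\to\Sigma b_1\to\Sigma^2R$ of the two generators is non-zero in $\Perf(\M)$, so $\St(\A)\to\St(\C)$ is not fully faithful. In particular the inclusion is special on neither side.

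Nor is it filtering. Let $b_1\mono x\epi R$ be classified by $1\in R/I$, and let $t\in I$ be non-zero. Then $t\colon R\to R$ lifts to $x$. If $\A$ were left filtering, the lift would factor through an inclusion $a\mono x$ with $a\in\A$. Killing $b$ defines an exact retraction $\C\to\A$, which shows that $a\to R$ is a split inclusion. Its image contains $t$, so it is an isomorphism, and $x\epi R$ splits, a contradiction. The argument on the other side is dual.
\end{example}

\subsection{A fibre-cofibre sequence}

Let $R=k[\epsilon]/\epsilon^2$, and consider the abelian category of $\mathbb Z/2$-graded complexes of finitely generated $R$-modules. Let $a$ and $b$ be the complexes given by $R$ in even and in odd degree respectively, and let $\C$ be their extension closure. All objects of $\C$ have free components. Let $\A\simeq\Proj(R)$ consist of those with no odd component, and let $p\colon\C\to\B=\Proj(R)$ take the odd component.

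\begin{theorem}\label{thm:counter}
The sequence $\A\to\C\xrightarrow{p}\B$ is both a fibre and a cofibre sequence in $\Exact$, and $p$ has a fully faithful exact left adjoint. In particular $p$ is a Dwyer--Kan localisation, and every exact sequence in $\B$ is the image of one in $\C$. Nevertheless,
\[
\K_1(\A)\to\K_1(\C)\to\K_1(\B)
\]
is not exact.
\end{theorem}

\begin{proof}
The kernel of $p$ is $\A$ by definition. Its left adjoint $l$ sends $U$ to the complex with $U$ in both degrees and the identity as differential from odd to even; this is exact and $pl=\id$. It follows that precomposition with $p$ identifies exact functors out of $\B$ with those exact functors out of $\C$ which invert the counit $lp\to\id$. The counit is $0\to a$ at $a$, and at $b$ it is a projection with fibre $a$. By the five lemma, an exact functor inverts the counit if and only if it kills $\A$. So $\B=\C/\A$. As $l$ splits $\K(p)$, Lemma \ref{lem:fibre} identifies the kernel of $\K_1(p)$ with $\K_1(\gen\A)$. We must show that $\K_1(\A)$ does not surject onto it.

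We first compute $\gen\A$. The ambient abelian category is that of finitely generated modules over $R\otimes_k\Lambda$, where $\Lambda$ is the path algebra of the oriented cycle with two vertices modulo paths of length two. Each of $a$ and $b$ is a quotient of a projective module lying in $\C$, with the other as kernel. By the horseshoe lemma, every object of $\C$ receives a projection in $\C$ from a projective module. So $\C$ is left-special in the module category, and $\St(\C)$ is a full subcategory of its bounded derived $\infty$-category.

Now $a=R\otimes_kS$ for a simple $\Lambda$-module $S$. The minimal projective resolution of $S$ alternates between the two indecomposable projectives, so $\Ext^*_\Lambda(S,S)=k[u]$ with $u$ of homological degree $-2$. This algebra is free, so a cocycle representing $u$ gives a quasi-isomorphism from $k[u]$ to the derived endomorphisms of $S$. Hence $\gen\A^\natural\simeq\Perf(R[u])$, with $\A$ mapping in by extension of scalars along $R\to R[u]$.

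Let $n=[R\xrightarrow{\epsilon}R\xrightarrow{\epsilon}R]$, placed in degrees $2,1,0$. Let $m\colon n\to\Sigma^{-2}n$ be the chain map whose only non-zero component is $\epsilon\colon n_0\to n_2$. Then $um$ is an endomorphism of $n\otimes_RR[u]$ with square zero, so $1+um$ is an automorphism. Along $R[u]\to R[u]/u^2=R\oplus\Sigma^{-2}R$ it maps to the automorphism $1+m$ of Lemma \ref{lem:trace}, for $\cP$ the perfect complexes over $R$ and $M$ the bimodule induced by $\Sigma^{-2}R$. It thus remains to show that $\tr(m)\in\HH_2(R;R)$ is non-zero.

Under the bimodule map $k\to R$, $1\mapsto\epsilon$, the class $m$ is the image of $g\otimes v$, where $v\colon n\to k$ is the augmentation and $g$ is the generator of $\pi_2(n\otimes_Rk)$. Since $n$ is the $2$-skeleton of the minimal resolution of $k$, the class $\tr(g\otimes v)$ generates $\HH_2(R;k)\cong\Tor_2^R(k,k)\cong k$ by \eqref{eq:HH}. For any $R$-bimodule $N$, the groups $\HH_*(R;N)$ are computed by the periodic complex $N\leftarrow N\leftarrow\cdots$ with odd differentials $w\mapsto\epsilon w-w\epsilon$ and even differentials $w\mapsto\epsilon w+w\epsilon$. For $N=R$ the differential into degree $2$ is zero, so $\HH_2(R;k)\to\HH_2(R;R)$ is injective. Hence $\tr(m)\neq0$.
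\end{proof}

\end{document}
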